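\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand\R{\mathbb{R}}
\newcommand\pa{\partial}
\newcommand\dCI{\dot C^\infty}
\newcommand\cS{\mathcal{S}}
\newcommand\cC{\mathcal{C}}
\newcommand\cH{\mathcal{H}}
\newcommand\cJ{\mathcal{J}}
\newcommand\cN{\mathcal{N}}
\newcommand\cX{\mathcal{X}}
\newcommand\WF{\operatorname{WF}}
\newcommand\WFsc{\WF_{\mathrm{sc}}}
\newcommand\Op{\operatorname{Op}}
\newcommand\wt{\operatorname{wt}}
\newcommand\ord{\operatorname{ord}}
\newcommand\supp{\operatorname{supp}}
\newcommand\Cv{\operatorname{Cv}}
\newcommand\RP{\operatorname{RP}}
\newcommand\Min{\operatorname{Min}}
\newcommand\Sp{\operatorname{Sp}}
\newcommand\ess{\mathrm{ess}}
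\newcommand\pp{\mathrm{pp}}
\newcommand\mic{\mathrm{mic}}

\begin{document}

\title[Radial evolution for potentials of order zero]
{Radial evolution and generalized eigenfunctions for symbolic potentials of
order zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H=\Delta_g+V$, where $g$ is a scattering metric and $V$ is a real
potential, smooth up to the boundary and Morse there. Hassell, Melrose and
Vasy parameterized the generalized eigenfunctions of $H$ by data at the
critical points of $V$ at infinity, and deduced asymptotic completeness. We
give a short proof of their result. The outgoing part of an eigenfunction
solves a unitary evolution equation in which the logarithm of the radius is
time. Near a radial point, finitely many conjugations reduce this equation to
an explicit model, up to terms of higher weight, and one Gronwall estimate
controls those terms. Minima, saddles and maxima are treated together, as are
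resonant and nonresonant energies. The argument also covers the Hessian
thresholds, which were previously excluded.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact manifold with boundary, of dimension $n\ge2$, with a
scattering metric
\[
g=\frac{dx^2}{x^4}+\frac{h}{x^2}.
\]
Here $x$ defines $\pa X$, and $h$ is a smooth symmetric $2$-cotensor inducing
a metric on $\pa X$. We study $H=\Delta_g+V$, where $\Delta_g\geq0$ and
$V\in C^\infty(X)$ is real. The basic example is a Schr\"odinger operator on
$\R^n$ whose potential is homogeneous of degree zero outside a ball. We assume
that $V_0=V|_{\pa X}$ is Morse and write $\Cv(V)$ for its set of critical
values. Throughout, the energy $\sigma$ lies in
$(\min V_0,\infty)\setminus\Cv(V)$.

Each critical point of $V_0$ with value below $\sigma$ gives an incoming and
an outgoing radial point, that is, a zero of the classical flow at infinity.
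The flow approaches an outgoing point at different rates in different
directions, and these rates may be resonant. The problem is to describe the
solutions of $Hu=\sigma u$ near each such point and to assemble the
descriptions.

\subsection{Previous results}
The spectral theory of these potentials begins with Herbst \cite{He}.
Completeness was obtained at high energies by Agmon, Cruz and Herbst
\cite{ACH}, and at high and low energies by Herbst and Skibsted \cite{HS1},
who also showed that only minima of $V_0$ carry $L^2$ channels \cite{HS2}.
Hassell, Melrose and Vasy parameterized the eigenfunctions for $n=2$ in
\cite{HMV1} and for all $n$ in \cite{HMV2}. Hyperbolic fixed points, which
correspond to maxima, were analyzed in \cite{BFRZ}. Mikami \cite{Mi} proved
completeness relative to a reference operator which retains the potential
$V_0$; that result does not parameterize eigenfunctions.

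To our knowledge \cite{HMV2} contains the only proof of the parameterization
in general dimension. It extends the normal form of Guillemin and Schaeffer
\cite{GS} to infinite order at a resonant radial point, and removes flat
errors by a version of Sternberg's theorem. It then proves regularity by
positive commutator estimates for test modules, which have to be enlarged and
ordered to accommodate resonances. Completeness over an interval of energies
uses a further normal form, smooth in $\sigma$.

\subsection{Results and structure of the paper}
We prove the following results of \cite{HMV2}, quoted by their numbers in the
arXiv version. Nothing proved in that paper is assumed.
\begin{itemize}
\item Suppose the Hessian of $V_0$ has $d$ positive directions at a critical
point. The outgoing microlocal solutions there are parameterized, through
their asymptotic expansions, by formal power series in $n-1-d$ variables with
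coefficients in $\cS(\R^d)$. This is Theorem~\ref{thm:local} below, and
\cite[Theorems 6.7 and 7.3]{HMV2}.
\item The smooth generalized eigenfunctions have a filtration whose quotients
are these spaces of microlocal solutions. This is Theorem~\ref{thm:morse},
and \cite[Proposition 9.1 and Theorem 9.2]{HMV2}.
\item The leading coefficients at the minima define a unitary map, both at
fixed energy and over an interval of energies. These are
Theorems~\ref{thm:unitary} and \ref{thm:AC}, and
\cite[Theorems 10.1 and 10.10]{HMV2}.
\end{itemize}
We allow Hessian thresholds in all these statements, and the interval in the
last one may contain effectively resonant energies. The full normal form of
\cite{HMV2} is not needed, and we do not revisit the time-dependent
applications in Section 11 of that paper.

In Section~\ref{sec:radial} the outgoing equation is reduced to a unitary
evolution on $L^2(\pa X)$. In Section~\ref{sec:normal} we assign weights to
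the variables near a radial point and normalize only the finitely many terms
of weight at most one. In Section~\ref{sec:reg} we show that an operator of
weight $a$ makes an outgoing solution smaller by $x^{a-\epsilon}$. The proof
applies one decay estimate to a finite system, and replaces the theory of test
modules. The local parameterization then follows from variation of constants
in Section~\ref{sec:local}. The global results in Sections~\ref{sec:morse}
and \ref{sec:L2} come from cutting off the evolution at integer times.

Several ideas are borrowed. The rescaled variables, the use of iterated
regularity, the filtration by radial points and the flux norm come from
\cite{HMV1,HMV2}; related asymptotic variables appear in \cite{HS1}. The
homological equation is that of \cite{GS}. Factoring out a first order
evolution is classical in long range scattering, see \cite[Chapter 30]{Ho}.
For radial estimates obtained by iterating a propagator, compare \cite{GBL}.

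\subsection{Background and notation}
We use the scattering calculus \cite{Me}, the semiclassical calculus with
Egorov's theorem \cite{Zw}, and the unstable manifold theorem \cite{HPS}. Let
$r=1/x$, and let $\nu$ and $\mu$ be the symbols of $D_r$ and $xD_y$, where $y$
denotes coordinates on $\pa X$. Put $P=H-\sigma$. Its characteristic set is
\[
\Sigma=\{\nu^2+|\mu|^2+V_0=\sigma\}.
\]
The set $\RP_+(\sigma)$ of outgoing radial points consists of the points of
$\Sigma$ with $\mu=0$, $dV_0=0$ and $\nu>0$. Those over local minima form
$\Min_+(\sigma)$. Let $\nu_*$ be the least value of $\nu$ on $\RP_+(\sigma)$.
The space $\dCI$ consists of the smooth functions vanishing to infinite order
at $\pa X$.

We take three facts from \cite[Sections 3, 4 and 12]{HMV1}. They hold in every
dimension and are also inputs to \cite{HMV2}.
\begin{enumerate}
\item[(B1)] Away from $\Cv(V)$ the eigenvalues of $H$ are discrete, and the
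$L^2$ eigenspaces $E_\pp(\sigma)$ are finite dimensional subspaces of $\dCI$.
On their orthocomplement the resolvent has limits
$R(\sigma\pm i0):x^{1/2+\epsilon}L^2\to x^{-1/2-\epsilon}L^2$, continuous in
$\sigma$. If $f\in\dCI\ominus E_\pp(\sigma)$, then
$\WFsc(R(\sigma\pm i0)f)\subset\{\pm\nu>0\}$.
\item[(B2)] Put $\Sp(\sigma)=(2\pi i)^{-1}(R(\sigma+i0)-R(\sigma-i0))$. The
space $E^\infty_\ess(\sigma)=\Sp(\sigma)(\dCI\ominus E_\pp(\sigma))$ consists
exactly of the tempered solutions of $Pu=0$ which are orthogonal to
$E_\pp(\sigma)$ and have no wavefront set at $\nu=0$.
\item[(B3)] Define $E^0_\ess(\sigma)$ in the same way, but require only that
$u\in x^{-1/2}L^2$ microlocally at $\nu=0$. Let $Q$ be microlocally $0$ on
$\Sigma\cap\{\nu\le-\nu_*\}$ and the identity on $\Sigma\cap\{\nu\ge\nu_*\}$.
Then $E^0_\ess(\sigma)$ is a Hilbert space with
$\|u\|^2=\langle i[H,Q]u,u\rangle$, and $E^\infty_\ess(\sigma)$ is dense in it.
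\end{enumerate}

\section{Radial points and the radial evolution}\label{sec:radial}

Put $t=\log r$, so that $x=e^{-t}$. Multiplication by $|dg/dr|^{1/2}$ turns a
function near $\pa X$ into a family $v(t)$ of half-densities on $\pa X$, and
its $L^2$ norm into that of $L^2(dr;L^2(\pa X))$. We take families to be
defined for $t\ge0$, though only large $t$ matters. A family is
\emph{tempered} if $\|v(t)\|=O(x^{-N})$ for some $N$, and \emph{negligible} if
$\|v(t)\|=O(x^\infty)$. Its semiclassical wavefront set as $x\to0$ is $\WF(v)$.

Let $\Psi$ be the algebra of semiclassical operators of order zero on $\pa X$,
with parameter $x$ and symbols smooth down to $x=0$. Locally $\Op$ denotes
Weyl quantization, and we use the same letter for a cutoff and its
quantization. The product of an element of $\Psi$ with a compactly
microsupported scattering operator is again such a scattering operator, and
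the symbols multiply.

Fix $0<c_0<\nu_*$ and set
\[
b=(\sigma-V_0-|\mu|^2)^{1/2},\qquad \Omega=\{b>c_0\}\subset T^*\pa X.
\]
We identify $\Omega$ with the graph $\Sigma\cap\{\nu>c_0\}$ of $b$. Modify $b$
away from $\overline\Omega$ so that it is smooth, compactly supported and at
most $c_0$ off $\Omega$.

\begin{lemma}\label{lem:factor}
There are a self-adjoint $B\in\Psi$ with principal symbol $b$, an operator
$T\in\Psi$, and scattering operators $\Theta,G$ such that, microlocally near
$\overline\Omega$,
\[
P=\Theta^*(D_r-B)\Theta,\qquad \Theta^{-1}=T+G(D_r-B).
\]
There $\Theta$ and $T$ have principal symbols $e=(\nu+b)^{1/2}$ and
$(2b)^{-1/2}$.
\end{lemma}

\begin{proof}
The first identity holds for principal symbols. If it holds modulo terms of
order $x^j$, the error is self-adjoint and so has a real leading symbol
$x^jf$. Taylor's formula in $\nu$ about $\nu=b$ gives
\[
f=2e\,e_j(\nu-b)-e^2b_j,
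\]
with $e_j,b_j$ real and $b_j$ independent of $\nu$. Adding $x^j\Op(e_j)$ to
$\Theta$ and a self-adjoint quantization of $x^jb_j$ to $B$ gains one order.
Now sum asymptotically. The second identity follows by the same repeated
division by $\nu-b$.
\end{proof}

We take $\Theta$ compactly microsupported, with kernel supported in a collar
of $\pa X$. For a function with compact scattering wavefront set at finite
points, $\WF$ is the projection of $\WFsc$ along $\nu$. Both $P$ and $D_r-B$
are elliptic off the graph of $b$ in the region considered. Hence, after
cutting off near that graph, the maps $v=\Theta u$ and $u=Tv$ identify
microlocal solutions of $Pu=0$ in open subsets of $\Omega$ with those of
\begin{equation}\label{eq:L}
Lv=0,\qquad L=\pa_t-\frac ixB.
\end{equation}
They preserve wavefront sets. In particular, the $u$ with $Pu\in\dCI$ and
$\WFsc(u)\subset\Omega$ correspond to the tempered $v$ with $Lv$ negligible
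and $\WF(v)\subset\Omega$.

The propagator of $L$ is unitary. So the exact solutions of \eqref{eq:L} form
a Hilbert space $\cH$, with norm $\|v(t)\|$ for any $t$. A negligible error
$Lv$ can be removed by a negligible change of $v$, by integrating from
$t=\infty$.

The commutator $[L,\Op(a)]$ has principal symbol $Wa$, where
\begin{equation}\label{eq:W}
W=-\mu\cdot\pa_\mu-\{b,\cdot\}
=-\pa_\mu b\cdot\pa_y+(\pa_yb-\mu)\cdot\pa_\mu .
\end{equation}
On $\Omega$ this is a positive multiple of the bicharacteristic field. Let
$\varphi_t$ be its flow. Let $U(t,s)$ be the propagator of $L-C$, where $C$ is
a matrix with entries in $\Psi$. For $t-s$ bounded, $U(t,s)$ is uniformly
bounded, and Egorov's theorem with parameter $e^{-s}$ gives
\begin{equation}\label{eq:egorov}
\chi_1U(t,s)\chi_2=O(x^\infty)\quad\text{if}\quad
\supp\chi_1\cap\varphi_{t-s}(\supp\chi_2)=\emptyset .
\end{equation}
By Duhamel's formula, wavefront sets of solutions are invariant under the
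flow, and microlocal bounds $O(x^a)$ propagate along it.

In $\Omega$ we have $Wb=|\mu|^2/b$, and the zeros of $W$ are the points of
$\RP_+(\sigma)$. Thus $b$ increases strictly along nonconstant trajectories.
Every trajectory in a compact invariant subset of $\Omega$ therefore tends to
a radial point at each end.

Fix $q\in\RP_+(\sigma)$ and put $\nu_q=\nu(q)$. Choose Riemannian normal
coordinates at its base point in which $V_0=V_0(0)+\sum a_jy_j^2+O(|y|^3)$.
The linearization of $W$ has eigenvalues $-r_j$ and $-(1-r_j)$, where
\[
r_j=\tfrac12-\big(\tfrac14-a_j/\nu_q^2\big)^{1/2},\qquad
\rho_j=\operatorname{Re}r_j,\qquad \gamma_j=|\operatorname{Im}r_j|.
\]
Split $y=(y',y'',y''')$ according as $\rho_j<0$, $0<\rho_j<\frac12$ or
$\rho_j=\frac12$, and write $\hat y=(y'',y''')\in\R^d$. The Hessian thresholds
are the energies at which some $r_j=\frac12$. The local unstable manifold $S$
of $q$ is a graph over $y'$, tangent to
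$\{\mu'_j=-\nu_q\rho_jy'_j,\ \hat y=\hat\mu=0\}$. At a minimum $S=\{q\}$.

\begin{Def}
A microlocal solution is \emph{outgoing} at $q$ if its wavefront set near $q$
lies in $S$. The germs of such solutions, modulo those with no wavefront set
at $q$, form the space $E_{\mic,+}(q,\sigma)$.
\end{Def}

It is equivalent to require that the wavefront set contain no nonconstant
trajectory tending to $q$ as $t\to+\infty$. Indeed, if points off $S$ tend to
$q$, their backward trajectories accumulate on such a trajectory. So the
definition agrees with that of \cite[Section 4]{HMV2}.

\section{A finite normal form}\label{sec:normal}

We need two facts about a source.

\begin{lemma}\label{lem:source}
Let $W_S$ be a smooth vector field vanishing at $0$, with linear part
$\sum\lambda_jy_j\pa_{y_j}$ and all $\lambda_j>0$.
\begin{enumerate}
\item[(i)] In suitable coordinates, tangent to the given ones, $W_S$ is its
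linear part plus a linear combination of the finitely many fields
$y^\beta\pa_{y_j}$ with $|\beta|\ge2$ and $\beta\cdot\lambda=\lambda_j$.
\item[(ii)] Let $\Xi(y,\psi)$ be smooth, with $\psi$ and $\Xi$ in the same
finite dimensional space. Suppose that $\Xi(0,\psi_0)=0$ and that the
eigenvalues of $\pa_\psi\Xi(0,\psi_0)$ have real part at most $0$. Then
$W_S\psi=\Xi(y,\psi)$ has a smooth local solution with $\psi(0)=\psi_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is the Poincar\'e--Dulac form \cite{St}; we recall the proof. Correct
the $y_j$ in order of increasing $\lambda_j$. On monomials $W_S-\lambda_j$ is
triangular, with diagonal entries $\beta\cdot\lambda-\lambda_j$. So, after
adding a polynomial to $y_j$, the function $(W_S-\lambda_j)y_j$ is a
combination of the stated monomials plus some $f=O(|y|^N)$. These monomials
involve only variables already corrected. For large $N$ the integral
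$\int_0^\infty e^{\lambda_js}f\circ e^{-sW_S}\,ds$ converges in $C^\infty$,
and subtracting it from $y_j$ removes $f$.

For (ii), consider the field $W_S+\Xi\cdot\pa_\psi$ at $(0,\psi_0)$. Its
eigenvalues with positive real part are the $\lambda_j$, and the sum of their
generalized eigenspaces is a graph over $y$. The strong unstable manifold is
smooth, invariant and tangent to this subspace \cite{HPS}. It is the graph of
the required solution.
\end{proof}

Give the variables near $q$ the weights
\[
\wt x=1,\quad \wt y'_j=0,\quad \wt\mu'_j=1,\quad
\wt\hat y_j=\rho_j,\quad \wt\hat\mu_j=1-\rho_j .
\]
A symbol has weight at least $a$ if it is a finite sum of smooth multiples of
monomials of weight at least $a$. The possible weights form a discrete set.
Write $\zeta=(\hat y,\hat\mu)$.

\begin{prop}\label{prop:normal}
There are coordinates, and a unitary family $F=F(x)$ of semiclassical Fourier
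integral operators, in terms of which $q=0$, $S=\{\zeta=0,\ \mu'=0\}$ and,
microlocally near $0$,
\begin{equation}\label{eq:normal}
F^{-1}LF=\pa_t-\frac ix\Op\big(\ell(y')\cdot\mu'+k(\zeta)+\kappa x
+b_{\mathrm{err}}\big).
\end{equation}
Here $\kappa\in\R$, the symbol $b_{\mathrm{err}}$ has weight greater than $1$,
and $W_S=-\ell\cdot\pa_{y'}$ is as in Lemma~\ref{lem:source}(i) with
$\lambda_j=|\rho_j|$. The real polynomial $k$ has weight exactly $1$ and is
given by
\begin{equation}\label{eq:k}
k=\sum_{\rho_j>0}\rho_jy_j\mu_j
-\sum_{\rho_j=1/2}\Big(\frac{\mu_j^2}{2\nu_q}
+\frac{\nu_q\gamma_j^2y_j^2}{2}\Big)+k_{\mathrm{res}} .
\end{equation}
Each monomial of $k_{\mathrm{res}}$ has degree at least $3$. It is a monomial
in $y''$, possibly multiplied by one $\mu''_j$, or by one $y_j$ or $\mu_j$ with
$r_j=\frac12$.

At a minimum, $F$ is multiplication by $e^{i\Phi(y)/x}$, with $\Phi$ smooth
and real, in coordinates tangent to the normal coordinates.
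\end{prop}

\begin{proof}
\emph{Step 1: the unstable manifold.} By \eqref{eq:W}, the form
$\theta=\mu\cdot dy-db$ satisfies $i_W\theta=0$ and $i_Wd\theta=-\theta$. Hence
$\theta=e^{-s}\varphi_{-s}^*\theta$. The backward flow contracts $S$, so
letting $s\to\infty$ shows that $\theta|_S=0$.

Choose coordinates in which $S$ lies over $\{\hat y=0\}$ and $W_S=W|_S$ is as
in Lemma~\ref{lem:source}(i). Put
\[
\Phi=b|_S(y')+\hat\mu|_S(y')\cdot\hat y
-\frac{\nu_q}2\sum_{\rho_j>0}\rho_jy_j^2 .
\]
Then $\Phi=b$ and $d\Phi=\mu$ on $S$, and
$\Phi=\nu_q(1-\frac12\sum_j\rho_jy_j^2)+O(|y|^3)$. Conjugation of $L$ by
$e^{i\Phi/x}$ replaces $b$ by $b(y,\mu+d\Phi)-\Phi$, which we again call $b$.
Now $S=\{\zeta=0,\mu'=0\}$ and $b|_S=0$. Since $W$ is tangent to $S$,
\eqref{eq:W} shows that $b-\ell(y')\cdot\mu'$ vanishes to second order on $S$,
where $\ell=\pa_{\mu'}b|_S$. By direct substitution, the quadratic part of $b$
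at $0$ is
\begin{equation}\label{eq:quadratic}
\sum_j\Big(\rho_jy_j\mu_j-\frac{\mu_j^2}{2\nu_q}
-\frac{\nu_q\gamma_j^2y_j^2}{2}\Big).
\end{equation}
The linearization of $W$ is therefore the derivation $\Lambda$ with
\begin{equation}\label{eq:Lambda}
\Lambda y_j=-\rho_jy_j+\mu_j/\nu_q,\qquad
\Lambda\mu_j=-(1-\rho_j)\mu_j-\nu_q\gamma_j^2y_j .
\end{equation}
On polynomials in $\zeta$ it does not lower weight. Modulo higher weights, its
eigenvalues in weight $a$ have real part $-a$.

\emph{Step 2: terms of weight at most one.} Apart from $\ell\cdot\mu'$, all
terms of $b$ containing $\mu'$ have weight greater than $1$. Let
$b_m(y',\zeta)$ be the part of $b|_{\mu'=0}$ of degree $m$ in $\zeta$. Let
$\pi$ be the projection on polynomials in $\zeta$ which discards monomials of
weight greater than $1$. For $m=2,3,\dots$ in turn, we make $\pi b_m$ equal to
a polynomial $k_m$ of weight $1$ which is independent of $y'$. Since $\pi=0$
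in large degrees, there are finitely many steps.

Let $\psi(y',\zeta)$ be real and homogeneous of degree $m$ in $\zeta$, with
$\pi\psi=\psi$. Cut it off away from $0$ and conjugate $L$ by
$e^{is\Op(\psi)/x}$. Since $\pa_tx^{-1}=x^{-1}$, the principal symbol $b^s$ of
the conjugated $B$ satisfies
\[
\pa_sb^s=-\psi+\mu\cdot\pa_\mu\psi+\{b^s,\psi\}.
\]
Grade by $\deg\zeta=1$, $\deg\mu'=2$ and $\deg y'=0$, so that the bracket
lowers total degree by $2$. Then $\ell$ and the terms of degree less than $m$
are unchanged. At $s=1$ the term $b_m$ has become
\begin{equation}\label{eq:homological}
b_m-(1+\Lambda_{y'})\psi-M(\psi)W_S\psi+O(|\psi|^2),\qquad
\Lambda_{y'}=-\hat\mu\cdot\pa_{\hat\mu}-\{b_2,\cdot\},
\end{equation}
where $\Lambda_0=\Lambda$. For $m\ge3$ we have $M=I$ and the last term is
absent. For $m=2$, \eqref{eq:homological} is the solution of a linear ordinary
differential equation for $b_2^s$ in the space of quadratic forms. In that
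case $M$ is smooth, $M(0)=I$, and the last term is a smooth function of
$(y',\psi)$.

Let $N=\pi(1+\Lambda)$, acting on the range of $\pi$ in degree $m$. Its
eigenvalues have real parts $1-a\geq0$, where $a$ runs over the weights that
occur. Its generalized kernel therefore lies in weight $1$. For $m=2$ take
$\psi_0=0$ and $k_2=\pi b_2(0)$. For $m\ge3$ write
$\pi b_m(0)=k_m+N\psi_0$, with $k_m$ in the generalized kernel and $\psi_0$ in
the sum of the other generalized eigenspaces. The condition that $\pi$ of
\eqref{eq:homological} equal $k_m$ now has the form
\[
W_S\psi=\Xi(y',\psi),\qquad \Xi(0,\psi_0)=0,\qquad
\pa_\psi\Xi(0,\psi_0)=-N.
\]
Lemma~\ref{lem:source}(ii) solves it. Each $\psi$ vanishes to third order at
$0$, so \eqref{eq:quadratic} is preserved.

A monomial of degree at least $3$ and weight at most $1$ has at most one
factor of weight at least $\frac12$. The monomials of weight $1$ containing
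$y_j$ or $\mu_j$ with $\gamma_j\ne0$ span an invariant summand on which $N$
has eigenvalues $\pm i\gamma_j$. They are thus absent from $k_m$ for $m\ge3$.
This gives \eqref{eq:k} for $k=\sum k_m$.

At a minimum there is no $y'$, so $\psi=0$ for $m=2$, and $\psi$ is affine in
$\mu$ for $m\ge3$. Cut it off in $y$ only. Then $e^{i\Op(\psi)/x}$ is the
pull-back by a diffeomorphism, tangent to the identity at $0$, times a factor
$e^{if(y)/x}$. This gives the stated form of $F$.

\emph{Step 3: the subprincipal term.} The full symbol is now
$b+xb^{(1)}+O(x^2)$, with $b^{(1)}$ real. Put $\kappa=b^{(1)}(0)$. By
Lemma~\ref{lem:source}(ii) we can solve $W_Sf=b^{(1)}|_S-\kappa$. Conjugation
by $e^{if(y')}$ subtracts $W_Sf$ from $b^{(1)}|_S$. All remaining terms have
weight greater than $1$.
\end{proof}

\section{Regularity of outgoing solutions}\label{sec:reg}

In this section and the next, $L$ denotes the operator \eqref{eq:normal}. We
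work microlocally in $O=\mathbb B\times O'$, where $\mathbb B$ is a small open
ball in $y'$ and $O'$ is a small ball in $(\hat y,\mu)$. The backward flow of
$W_S$ maps each ball concentric with $\mathbb B$ and contained in it into
itself.

\begin{lemma}\label{lem:decay}
Let $C$ be a square matrix with entries in $\Psi$, whose principal symbol at
$q$ has all its eigenvalues in $\{\operatorname{Re}<-a\}$. Let $\mathbf v$ be
tempered, with $(L-C)\mathbf v$ microlocally negligible in $O$ and
$\WF(\mathbf v)\cap O\subset S$. Then $\mathbf v=O(x^a)$ microlocally in $O$.
\end{lemma}

\begin{proof}
Choose a Hermitian product in which the real part of the symbol of $C$ at $q$
is less than $-a$. Alter $C$ outside a small neighbourhood $O_1$ of $q$ so
that this holds uniformly everywhere. Since $B$ is self-adjoint, G\aa rding's
inequality gives $\|U(t+1,t)\|\le e^{-a'}$ for large $t$, with some $a'>a$.

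Take a cutoff $0\le\chi\le1$, equal to $1$ near $q$, with
$\varphi_{-s}(\supp\chi)\subset O_1$ for $0\le s\le1$. Since the backward flow
contracts $S$, we may also arrange that $\chi=1$ near
$\varphi_{-1}(S\cap\supp\chi)$. Then $\WF((1-\chi)\mathbf v)$ does not meet
$\varphi_{-1}(\supp\chi)$. Duhamel's formula and \eqref{eq:egorov} give
\[
\chi\mathbf v(t+1)=\chi U(t+1,t)\chi\mathbf v(t)+O(x^\infty).
\]
Hence $\|\chi\mathbf v(t+1)\|\le e^{-a'}(1+O(x))\|\chi\mathbf v(t)\|
+O(x^\infty)$, and iteration gives $\chi\mathbf v=O(x^a)$. This bound
propagates to all of $S\cap O$, because every point there flows backward to
$q$.
\end{proof}

Call $x$, $\hat y_j$ and $xD_{y_j}$ \emph{letters}. We cut off all but $x$
outside $O$, so that the letters belong to $\Psi$. A \emph{word} $A$ is a
formal product of letters, and $\wt A$ is the sum of their weights. Its
\emph{length} $|A|$ counts $x$ twice and every other letter once.

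Commutators in $\Psi$ lie in $x\Psi$, the letter $x$ is central, and no letter
has weight above $1$. This gives the following rule.
\begin{equation}\label{eq:move}
\parbox{0.85\textwidth}{If $C\in\Psi$, then $AC-CA$ is a sum of left
$\Psi$-multiples of words which are longer than $A$ and have at least its
weight.}
\end{equation}
Let $\cJ_a$ be the left $\Psi$-module spanned by the words of weight at least
$a$. By \eqref{eq:move} it is two-sided, and
$\cJ_a\cJ_{a'}\subset\cJ_{a+a'}$.

A symbol of weight at least $a$ quantizes to an element of $\cJ_a$. Indeed,
passing to the left quantization preserves weight, since each
$x\pa_{y_j}\pa_{\mu_j}$ does. The left quantization of
$c\,x^j\hat y^\alpha\mu^\beta$ is $x^j\hat y^\alpha C(xD_y)^\beta$ with
$C\in\Psi$.

\begin{prop}\label{prop:words}
If $v$ is an outgoing solution in $O$, then $Av=O(x^{\wt A-\epsilon})$
microlocally in $O$, for every word $A$ and every $\epsilon>0$.
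\end{prop}

\begin{proof}
Put $\Lambda x=-x$ and extend \eqref{eq:Lambda} to words by Leibniz' rule. We
claim that
\begin{equation}\label{eq:commute}
[L,A]=\Lambda A+\sum_iC_iA_i,\qquad \wt A_i\ge\wt A,\quad |A_i|\ge|A|,
\end{equation}
where the symbol of $C_i\in\Psi$ vanishes at $q$ whenever $|A_i|=|A|$.

For $A=x$ this is clear. For another letter $A$, the principal symbol of
$[L,A]$ is $WA$. It has weight at least $\wt A$, by \eqref{eq:W} and because
$b$ has weight at least $1$. Its linear part is $\Lambda A$, and the
nonprincipal part of $[L,A]$ is a multiple of the word $x$. So Taylor's
formula gives \eqref{eq:commute} for letters. Leibniz' rule and
\eqref{eq:move} give it for all words.

Fix $a\geq0$ and choose $N$ so large that every word of length at least $N-1$
has weight at least $a$. Let $\mathbf v=(Av)_A$, where $A$ runs over the
finitely many words with $\wt A\ge a$ and $|A|\le N$. A word of length greater
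than $N$ is one of these multiplied on the left by a nonempty product of
letters, and the symbol of that product vanishes at $q$. Thus
\eqref{eq:commute} gives a system $L\mathbf v=C\mathbf v$ in $O$.

The symbol of $C$ at $q$ is block triangular with respect to length, and its
diagonal blocks are given by $\Lambda$. On letters, $\Lambda$ is triangular
with respect to weight, and its eigenvalues in weight $a'$ have real part at
most $-a'$. For $\mu'_j$ the eigenvalue is $-1-|\rho_j|$. Eigenvalues add
under products, so those of the symbol of $C$ at $q$ have real part at most
$-a$. Lemma~\ref{lem:decay} now gives $\mathbf v=O(x^{a-\epsilon})$.
\end{proof}

\section{Parameterization of microlocal solutions}\label{sec:local}

Introduce the variables $\hat Y_j=x^{-\rho_j}\hat y_j$ and the unitary
rescaling
\[
\tilde v(t,y',\hat Y)=x^{\frac12\sum_{\rho_j>0}\rho_j}\,v(t,y',\hat y).
\]
Let $\cX=C^\infty(\mathbb B;\cS(\R^d))$. Define $\cC^a$ to be the space of
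families $v$ for which $\tilde v$ is continuous in $t$ and
$O(x^{a-\epsilon})$ in $\cX$ for every $\epsilon>0$.

In the new variables the operators $x^{-\wt A}A$ are the products of
$\hat Y_j$, $D_{\hat Y_j}$ and $D_{y'_j}$. By Sobolev embedding, $v\in\cC^a$
therefore means that $Av=O(x^{a+\wt A-\epsilon})$ in $L^2$ for all words $A$,
locally in $y'$. Such a family has its wavefront set over $\mathbb B$ in $S$.
The elements of $\bigcap_a\cC^a$ are negligible, locally in $y'$. Proposition~\ref{prop:words}
says that an outgoing solution, once cut off in $(\hat y,\mu)$, lies in
$\cC^0$.

We take operators properly supported in $y'\in\mathbb B$, which changes them
negligibly. Then $\cJ_{a'}$ maps $\cC^a$ to $\cC^{a+a'}$. Let $L_0$ be
\eqref{eq:normal} without $b_{\mathrm{err}}$. There is thus an $\epsilon_0>0$
such that, for all $a$,
\begin{equation}\label{eq:error}
L_0-L:\cC^a\longrightarrow\cC^{a+\epsilon_0}.
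\end{equation}

The rescaling cancels the first sum in \eqref{eq:k}. Since $k$ has weight $1$,
it transforms $L_0$ into
\[
\pa_t-\cN,\qquad \cN=-W_S-\delta+iK,\qquad
\delta=\tfrac12\operatorname{div}W_S=\tfrac12\sum_{\rho_j<0}|\rho_j|,
\]
where
\[
K=\kappa-\sum_{\rho_j=1/2}\Big(\frac{D_{\hat Y_j}^2}{2\nu_q}
+\frac{\nu_q\gamma_j^2\hat Y_j^2}{2}\Big)
+k_{\mathrm{res}}(\hat Y,D_{\hat Y}).
\]

The group $e^{itK}=x^{-iK}$ is explicit. Take the Fourier transform in the
variables with $r_j=\frac12$, if there are any. Then $K$ is a sum of harmonic
oscillators in the variables with $\gamma_j\neq0$ and a first order operator
in the other variables. The latter is a real polynomial plus $-i$ times a real
polynomial vector field. This field is strictly triangular, because the
coefficient of $\mu''_j$ in $k_{\mathrm{res}}$ involves only variables of
smaller weight. Its flow thus preserves volume and is polynomial in $t$ and
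the variables. It follows that $e^{itK}$ is unitary on $L^2(\R^d)$, and acts
on $\cS(\R^d)$ with seminorm bounds polynomial in $t$.

Put $Y'=e^{-tW_S}(y')$. By Lemma~\ref{lem:source}(i), $Y'_j$ is $x^{-\rho_j}$
times a polynomial in $(t,y')$. It equals $x^{-\rho_j}y'_j$ when $W_S$ is
linear. For $t\ge0$ and $w\in\cX$,
\[
(e^{t\cN}w)(y')=x^\delta e^{itK}w(Y').
\]
Let $v_w$ be the solution of $L_0v=0$ with $\tilde v_w=e^{t\cN}w$. To the
monomial $(y')^\beta$ we assign the \emph{order}
\[
\ord\beta=\delta+\sum_j\beta_j|\rho_j| .
\]
A \emph{polynomial} will mean a polynomial in $y'$ with coefficients in
$\cS(\R^d)$. At a minimum these are just the Schwartz functions, of order $0$.
The operator $\cN$ preserves the polynomials of each order $a$. On them
$e^{t\cN}$ is a group, equal to $e^{-at}$ times a group with polynomial
bounds. In particular:
\begin{equation}\label{eq:exact}
\parbox{0.85\textwidth}{If $p\ne0$ is a polynomial whose lowest order is $a$,
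then $v_p$ lies in $\cC^a$ but not in $\cC^{a'}$ for any $a'>a$.}
\end{equation}

\begin{lemma}\label{lem:model}
Let $a>0$. Every $f\in\cC^a$ equals $L_0v$ for some $v\in\cC^a$. If
$v\in\cC^0$ and $L_0v\in\cC^a$, then $v-v_p\in\cC^a$ for some polynomial $p$
with terms of order less than $a$.
\end{lemma}

\begin{proof}
For $w\in\cX$, let $\Pi w$ be the sum of the terms of order less than $a$ in
its Taylor series at $y'=0$. By Taylor's formula, $(1-\Pi)w$ is a finite sum
$\sum(y')^\beta w_\beta$ with $\ord\beta\ge a$, where the $w_\beta\in\cX$
depend continuously on $w$. Hence $e^{t\cN}(1-\Pi)=O(e^{-(a-\epsilon)t})$ on
$\cX$ for $t\geq 0$. On the other hand $e^{-t\cN}\Pi=O(e^{a't})$ for some
$a'<a$. So
\[
\tilde v(t)=\int_0^te^{(t-s)\cN}(1-\Pi)\tilde f(s)\,ds
-\int_t^\infty e^{(t-s)\cN}\Pi\tilde f(s)\,ds
\]
defines a solution in $\cC^a$. Any other solution in $\cC^0$ differs from it
by $v_w$ for some $w\in\cX$, and $v_w-v_{\Pi w}\in\cC^a$.
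\end{proof}

\begin{thm}\label{thm:local}
Let $q\in\RP_+(\sigma)$, and let $T$ and $F$ be as in Lemma~\ref{lem:factor}
and Proposition~\ref{prop:normal}.
\begin{enumerate}
\item[(i)] For every multi-index $\beta$ and every $w\in\cS(\R^d)$ there is an
outgoing solution of $Pu=0$ of the form
\[
u_{\beta,w}=TF\Big(x^{-\frac12\sum_j\rho_j}(Y')^\beta(x^{-iK}w)(\hat Y)
+v'\Big),\qquad v'\in\cC^{\ord\beta+\epsilon_0}.
\]
\item[(ii)] Choose these solutions linearly in $w$. Every outgoing solution
$u$ has a unique expansion $u\sim\sum_\beta u_{\beta,w_\beta}$, meaning that
$u-\sum_{\ord\beta<a}u_{\beta,w_\beta}\in TF\cC^a$ for all $a$. The
coefficients give an isomorphism
\[
E_{\mic,+}(q,\sigma)\simeq\cS(\R^d)[[y']].
\]
\item[(iii)] If $q\notin\Min_+(\sigma)$, then $\delta>0$ and every outgoing
solution is $O(x^{\delta-\epsilon})$ as a family. In particular it lies in
$x^{-1/2+\delta-\epsilon}L^2$ microlocally near $q$, for every $\epsilon>0$.
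\item[(iv)] If $q\in\Min_+(\sigma)$, every outgoing solution, regarded as a
function and microlocalized near $q$, has the form
\begin{equation}\label{eq:min}
u=e^{i\Phi(y)/x}\,x^{\frac{n-1}2-\frac12\sum_j\rho_j}
\big((x^{-iK}m)(\hat Y)+O(x^\epsilon)\big)
\end{equation}
for some $\epsilon>0$, with the remainder estimated in $\cS(\R^{n-1})$. The
map $u\mapsto m$ is an isomorphism of $E_{\mic,+}(q,\sigma)$ onto
$\cS(\R^{n-1})$.
\end{enumerate}
\end{thm}

\begin{proof}
For (i), let $v_0=v_p$ with $p=(y')^\beta w$; this is the displayed leading
term. By \eqref{eq:error} and Lemma~\ref{lem:model} we can solve successively
\[
L_0v_{j+1}=(L_0-L)v_j,\qquad v_j\in\cC^{\ord\beta+j\epsilon_0}.
\]
Sum the $v_j$ asymptotically, cutting off $v_j$ to $t\geq t_j$ with $t_j$
increasing rapidly. The sum $v$ has $Lv\in\bigcap_a\cC^a$, so it is an
outgoing solution.

For (ii), suppose that an outgoing solution $v$ lies in $\cC^a$. By
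Proposition~\ref{prop:words} this holds with $a=0$. Then
$L_0v\in\cC^{a+\epsilon_0}$, so $v-v_p\in\cC^{a+\epsilon_0}$ for a polynomial
$p$. By \eqref{eq:exact} the orders in $p$ lie in $[a,a+\epsilon_0)$.
Subtracting the corresponding solutions from (i) leaves an outgoing solution
in $\cC^{a+\epsilon_0}$. Iteration gives the expansion, and \eqref{eq:exact}
shows that it is unique. If all coefficients vanish, $v$ is negligible. Every
formal series occurs, by asymptotic summation.

Part (iii) follows because $\ord\beta\geq\delta$. For (iv), only $\beta=0$
occurs, and $F=e^{i\Phi/x}$. Moreover $F^{-1}TF$ equals $(2\nu_q)^{-1/2}$
modulo operators of positive weight, and the half-density factor is
$x^{-(n-1)/2}(1+O(x+|y|))$. This gives \eqref{eq:min}, with
\begin{equation}\label{eq:mw}
m=(2\nu_q)^{-1/2}w.\qedhere
\end{equation}
\end{proof}

\begin{rem}
The remainders obey the same estimates after applying powers of $x\pa_x$. This
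follows from the equation, since the symbol in \eqref{eq:normal} has weight at
least $1$ and commutation with $\pa_t$ preserves weight. If
$k_{\mathrm{res}}=0$, $W_S$ is linear and no $r_j$ equals $\frac12$, expansion
of $w$ in the oscillator eigenfunctions of $Y'''$ gives the formulas of
\cite[Theorem 6.7]{HMV2}. When resonant terms are present, the polynomial flow
and phase in $x^{-iK}$, together with $Y'$, give the logarithms of
\cite[Theorem 7.3]{HMV2}.
\end{rem}

\begin{rem}
The same proof applies to the more general operators in the local part of
\cite{HMV2}. These have real principal symbol and, in linearly adapted contact
coordinates, characteristic set
$\nu=\sum r_jy_j\mu_j+\sum Q_j(y_j,\mu_j)+O(3)$. Here the $r_j\le\frac12$ are
real and nonzero, and each $Q_j-\frac12y_j\mu_j$ is a definite quadratic form.
This replaces \eqref{eq:quadratic}, with $\Phi$ vanishing to third order.
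Division as in Lemma~\ref{lem:factor} writes the operator as an elliptic
factor times $D_r-B$, where $B$ is self-adjoint to leading order. Conjugation
by a power of $x$ makes the subprincipal symbol of $B$ real at $q$. Then $f$
in Step 3 is complex, and in Lemma~\ref{lem:decay} the anti-self-adjoint part
of $B/x$, whose symbol vanishes at $q$, is absorbed in $C$. The rest is
unchanged.
\end{rem}

\section{Microlocal Morse decomposition}\label{sec:morse}

We return to the global operator \eqref{eq:L}. For $c>c_0$ put
\[
\cH(c)=\{v\in\cH;\ \WF(v)\subset\{b\ge c\}\}.
\]
Call $c$ \emph{regular} if there is no radial point on $\{b=c\}$. The minimum
of $b$ on a compact invariant subset of $\Omega$ is attained at a radial
point. Hence $\cH(c)$ does not change as $c$ increases from a regular value to
the next radial level.

\begin{lemma}\label{lem:flux}
For $u\in E^\infty_\ess(\sigma)$, let $v\in\cH$ be the solution which differs
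negligibly from $\Theta Qu$. Then $u\mapsto v$ is an isometry of
$E^\infty_\ess(\sigma)$ onto $\cH(\nu_*)$.
\end{lemma}

\begin{proof}
By (B2), the preceding observation and its complex conjugate,
$\WFsc(u)\subset\{|\nu|\ge\nu_*\}$. So $u_+=Qu$ and $u_-=u-u_+$ have disjoint
wavefront sets, and $Pu_+=-Pu_-\in\dCI$. In particular
$\langle Pu_+,u_-\rangle=\langle u_+,Pu_-\rangle$. Therefore
\begin{align*}
\|u\|^2=i\langle Pu_+,u\rangle
&=i\langle Pu_+,u_+\rangle-i\langle u_+,Pu_+\rangle\\
&=\int\pa_r\|\Theta u_+(r)\|^2\,dr=\|v\|^2 .
\end{align*}
In the second line we replaced $P$ by $\Theta^*(D_r-B)\Theta$. The difference
is symmetric and microlocally trivial on $\WFsc(u_+)$, so it contributes
nothing.

Conversely, $v\in\cH(\nu_*)$ corresponds to some $u_+$ with $Pu_+\in\dCI$ and
$\WFsc(u_+)\subset\{\nu\geq\nu_*\}$. By (B1), $Pu_+$ is orthogonal to
$E_\pp(\sigma)$. Project $u_+-R(\sigma-i0)Pu_+$ off $E_\pp(\sigma)$. By (B1)
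and (B2) the result lies in $E^\infty_\ess(\sigma)$ and is mapped to $v$.
\end{proof}

The next lemma is the only global construction we need.

\begin{lemma}\label{lem:trap}
Let $c>c_0$ be regular.
\begin{enumerate}
\item[(i)] If $f$ is tempered and $\WF(f)\subset\{b>c\}$, then $Lv'=f$ has a
tempered solution with $\WF(v')\subset\{b\ge c\}$.
\item[(ii)] If $v\in\cH$ and $\|(1-\chi_0)v(t)\|\to0$ for some
$\chi_0\in C_c^\infty(\{b>c\})$, then $v$ lies in the closure of $\cH(c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $\varphi_1(\{b\ge c\})$ is compact and lies in $\{b>c\}$. Choose
$\chi\in C_c^\infty(\{b>c\})$ with $0\le\chi\le1$ and $\chi=1$ near this set.
We also require $\chi=1$ near $\bigcup_{0\le s\le1}\varphi_s(\WF(f))$ in case
(i), and near $\supp\chi_0$ in case (ii). Let $U$ be the unitary propagator of
$L$. By \eqref{eq:egorov},
\[
(1-\chi)U(j+1,j)\chi=O(e^{-Nj})\quad\text{for every }N.
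\]

For (i), start from $v'(0)=0$ and solve $Lv'=f$ between consecutive integers.
At each integer $j$, restart with $v'(j)=\chi v'(j-0)$. Since
$\|\chi\|\le1+O(x)$, the result is tempered. By \eqref{eq:egorov} its
wavefront set lies in $\{b\ge c\}$, and its jumps $d_j=v'(j)-v'(j-0)$ are
$O(e^{-Nj})$ for every $N$. Adding the negligible family
$\sum_{j>t}U(t,j)d_j$ removes the jumps.

For (ii), do the same with $f=0$, starting from $\chi v(J)$ at a large integer
$J$. The family is bounded uniformly in $J$, so its jumps have total norm
$O(e^{-J})$. Removing them gives an element of $\cH(c)$ at distance at most
$\|(1-\chi)v(J)\|+O(e^{-J})$ from $v$. Let $J\to\infty$.
\end{proof}

For $q,q'\in\RP_+(\sigma)$, write $q\le q'$ if $q=q'$ or if a chain of
trajectories leads from $q$ to $q'$. Let $\Phi_+(q)$ be the union of the
unstable manifolds of all $q'\ge q$.

\begin{prop}\label{prop:extend}
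Every outgoing germ at $q$ is the germ of some $v\in\cH$ with
$\WF(v)\subset\Phi_+(q)$.
\end{prop}

\begin{proof}
We use descending induction on $\nu(q)$. Cut off the germ to obtain $v_0$ with
$\WF(v_0)\subset S$. Then $\WF(Lv_0)$ is a compact subset of
$S\setminus\{q\}$, so it lies in $\{b>c\}$ for some regular $c>\nu(q)$. By
Lemma~\ref{lem:trap}(i) we can correct $v_0$ to an element $v\in\cH$ with the
same germ at $q$ and with $\WF(v)\subset S\cup\{b\ge c\}$.

Every point of $\WF(v)$ flows backward to a radial point in $\WF(v)$. So we
are done if all these radial points are $\geq q$. Otherwise, among those which
are not, choose $q'$ with $\nu(q')$ least. Then $\nu(q')>\nu(q)$. No
nonconstant trajectory in $\WF(v)$ ends at $q'$: it would start at a lower
radial point, which is $\ge q$, and this would force $q'\ge q$. Hence $v$ is
outgoing at $q'$. Subtract the extension of its germ given by the inductive
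hypothesis. This removes $q'$ from $\WF(v)$ and affects only radial points
above the level of $q'$. After finitely many steps no unwanted point remains.
\end{proof}

Call $\Gamma\subset\RP_+(\sigma)$ \emph{closed} if $q\in\Gamma$ and $q\le q'$
imply $q'\in\Gamma$. For such $\Gamma$ put
\[
E^\infty_\ess(\sigma,\Gamma)=\{u\in E^\infty_\ess(\sigma);\
\WFsc(u)\cap\RP_+(\sigma)\subset\Gamma\}.
\]

\begin{thm}\label{thm:morse}
If $\Gamma$ is closed and $q$ is a minimal element of $\Gamma$, then passage
to the germ at $q$ gives an exact sequence
\[
0\to E^\infty_\ess(\sigma,\Gamma\setminus\{q\})\to
E^\infty_\ess(\sigma,\Gamma)\to E_{\mic,+}(q,\sigma)\to0 .
\]
In particular, list $\RP_+(\sigma)$ as $q_1,q_2,\dots$ with $\nu$
nonincreasing. Then the spaces $E^\infty_\ess(\sigma,\{q_1,\dots,q_j\})$ form
a filtration of $E^\infty_\ess(\sigma)$, starting from $0$, with successive
quotients $E_{\mic,+}(q_j,\sigma)$.
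\end{thm}

\begin{proof}
Let $u\in E^\infty_\ess(\sigma,\Gamma)$. A nonconstant trajectory in
$\WFsc(u)$ ending at $q$ would start at a smaller element of $\Gamma$. There
is none, so $u$ is outgoing at $q$. The kernel of the germ map is as stated by
definition. Surjectivity follows from Proposition~\ref{prop:extend} and
Lemma~\ref{lem:flux}. Finally, if $\Gamma=\emptyset$, the solution $v$ of
Lemma~\ref{lem:flux} is negligible, so it has norm $0$ and $u=0$.
\end{proof}

\section{$L^2$-parameterization and asymptotic completeness}\label{sec:L2}

For $u\in E^\infty_\ess(\sigma,\Min_+(\sigma))$, let $M_+(\sigma)u=(m_q)$ be
the collection of its leading coefficients in \eqref{eq:min}, one for each
$q\in\Min_+(\sigma)$.

\begin{thm}\label{thm:unitary}
The map $M_+(\sigma)$ extends uniquely to a unitary operator
\[
M_+(\sigma):E^0_\ess(\sigma)\longrightarrow
\bigoplus_{q\in\Min_+(\sigma)}L^2(\R^{n-1};2\nu_q\,dY).
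\]
\end{thm}

\begin{proof}
Under Lemma~\ref{lem:flux}, the initial domain of $M_+(\sigma)$ becomes the
space $\cH_{\min}$ of solutions with wavefront set in $\Min_+(\sigma)$. By
Theorem~\ref{thm:local}, such a solution $v$ equals $Fv_{w_q}+o(1)$ near each
minimum $q$. The operators $F$ and $e^{itK}$ and the rescaling are unitary.
Letting $t\to\infty$ and using \eqref{eq:mw} gives
\[
\|v\|^2=\sum_q\|w_q\|^2=\sum_q2\nu_q\int|m_q|^2\,dY .
\]
All Schwartz data occur, by Theorem~\ref{thm:local} and
Proposition~\ref{prop:extend}. So $M_+(\sigma)$ is isometric with dense range.
By (B3) it remains to show that $\cH_{\min}$ is dense in $\cH(\nu_*)$.

We show that $\cH(c)\subset\overline{\cH_{\min}}$ by descending induction over
the radial levels $c$. Above the highest level $\cH(c)=0$. Let $v\in\cH(c)$.
It is outgoing at every radial point of level $c$. Subtracting an element of
$\cH_{\min}$, we may assume that no minimum of level $c$ lies in $\WF(v)$.
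Choose $c'>c$ below the next radial level. Every point of
$\WF(v)\cap\{b\le c'\}$ then flows backward to a nonminimal radial point of
level $c$. By Theorem~\ref{thm:local}(iii) and propagation, $v$ is
$O(x^\epsilon)$ microlocally near this compact set, for some $\epsilon>0$. So
Lemma~\ref{lem:trap}(ii) shows that $v\in\overline{\cH(c')}$, and the
inductive hypothesis applies to $\cH(c')$.
\end{proof}

Complex conjugation gives the incoming map $M_-(\sigma)$, and hence the
unitary scattering matrix $M_+(\sigma)M_-(\sigma)^{-1}$.

Now let $I\subset(\min V_0,\infty)\setminus\Cv(V)$ be a compact interval. Let
$\Pi_I$ be the spectral projection of $H$ for $I$, and $E_\pp(I)$ the finite
dimensional span of the $L^2$ eigenfunctions with eigenvalues in $I$. The sets
$\Min_+(\sigma)$, $\sigma\in I$, are naturally identified with each other.

\begin{thm}[Asymptotic completeness]\label{thm:AC}
The map $Jf(\sigma)=M_+(\sigma)\Sp(\sigma)f$, defined for
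$f\in\dCI\ominus E_\pp(I)$, induces a unitary operator
\[
\operatorname{Ran}\Pi_I\ominus E_\pp(I)\longrightarrow
\bigoplus_{q\in\Min_+}L^2(I\times\R^{n-1};\,2\pi\,d\sigma\;2\nu_q\,dY).
\]
\end{thm}

\begin{proof}
We first check that $Jf$ is measurable. The operators $\Theta$ and $Q$ can be
chosen smoothly in $\sigma$. At a minimum, $F$ and $K$ are obtained from
finitely many Taylor coefficients by the linear algebra of Step 2, so they are
Borel functions of $\sigma$. Let $w\in\cS(\R^{n-1})$, and let $\chi$ be a
cutoff equal to $1$ near the base point of $q$. The solution in $\cH_{\min}$
with datum $w$ at $q$, and zero data at the other minima, is $\chi Fv_w+o(1)$.
So Theorem~\ref{thm:unitary} gives
\[
(2\nu_q)^{1/2}\int(Jf(\sigma))_q\,\overline w\,dY
=\lim_{t\to\infty}\big\langle(\Theta Q\Sp(\sigma)f)(t),\chi Fv_w(t)\big\rangle,
\]
and the right side is measurable in $\sigma$.

If $u=\Sp(\sigma)f$, then $Qu=(2\pi i)^{-1}R(\sigma+i0)f$ modulo $\dCI$, by
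(B1). Hence
\begin{equation}\label{eq:stone}
\|Jf(\sigma)\|^2=\|u\|^2=i\langle PQu,u\rangle
=\frac1{2\pi}\langle f,\Sp(\sigma)f\rangle .
\end{equation}
Integration over $I$ and Stone's formula show that $J$ induces an isometry.

Suppose that $m$ is orthogonal to its range. We have $JH^jf=\sigma^jJf$ for
all $j$. So, for each $f$, the integrable function
$\sigma\mapsto\langle Jf(\sigma),m(\sigma)\rangle$ has all its moments on $I$
equal to zero, and it vanishes almost everywhere. Let $f$ run over a countable
dense subset of $\dCI\ominus E_\pp(I)$. If $\sigma$ is not an eigenvalue, the
vectors $Jf(\sigma)$ are then dense in the fibre, by \eqref{eq:stone}, (B2),
(B3) and Theorem~\ref{thm:unitary}. Therefore $m(\sigma)=0$ for almost every
$\sigma$, and the isometry is onto.
\end{proof}

\end{document}
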